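\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\val}{\operatorname{val}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
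\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\apart}{\mathscr{A}}
\newcommand{\buil}{\mathscr{B}}

\begin{document}
\title{Restricting types to reductive subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a tamely ramified $p$-adic group whose Weyl group has order prime to $p$, and let $H$ be any connected reductive subgroup. We compare the semisimple characters and types of the two groups, extending results of Latham--Nevins and Bourgeois--Nevins on the fixed points of a finite group of automorphisms of order prime to $p$. In particular, every semisimple character for $H$ is the restriction of one for $G$. We then find explicit inertial equivalence classes in restrictions of representations from $G$ to $H$. These classes are governed by a finite Weil representation, which cannot be omitted even for the fixed points of an involution.
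\end{abstract}
\maketitle

The types constructed by Yu, Kim--Yu and Fintzen \cite{Yu,KY,Fin} for a tame $p$-adic group $G$ are built in two stages. A \emph{truncated datum} $\Sigma$ determines a \emph{semisimple character} $\theta_\Sigma$ of a pro-$p$ group $K_+(\Sigma)$. This character lifts to a representation $\kappa_\Sigma$ of a larger group $J(\Sigma)$, which is then tensored with a representation $\sigma$ of depth zero. Nothing in the construction says how it behaves on passing to a subgroup. Yet restriction is precisely how semisimple characters were found for classical groups \cite{Ste} and for $\mathbf{G}_2$ \cite{BB}.

Two families of subgroups have been treated. Bourgeois \cite{Bou} deals with those containing the derived group. Latham and Nevins \cite{LN} consider $\bH=(\bG^\Gamma)^\circ$, where $\Gamma$ is a finite group of automorphisms of order prime to $p$. They prove that a $\Gamma$-stable semisimple character restricts to a semisimple character for $H$, and apply this to branching. They ask which characters arise in this way, and whether the hypotheses on $\Gamma$ can be weakened so as to reach other subgroups. Bourgeois and Nevins \cite{BN} answered the first question: under the same hypotheses, every semisimple character for $H$ has a $\Gamma$-stable lift.

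Here we take up the second question, for an \emph{arbitrary} connected reductive subgroup $\bH$ of $\bG$, in any characteristic and with no further condition on $p$. The principle is that of highest weight theory. By Kaletha's Howe factorization \cite{Kal}, a semisimple character is encoded by a character of a maximal torus, and we restrict that character to a maximal torus of $H$. We call $\Sigma$ \emph{adapted} to $H$ if its smallest twisted Levi subgroup contains a maximal torus of $\bH$ whose apartment contains the point of $\Sigma$. Restriction to this torus produces a truncated datum $\Sigma^H$ for $H$. We call $\Sigma$ \emph{$H$-stable} if moreover, at each depth, the twisted Levi subgroup of $\Sigma^H$ lies in that of $\Sigma$. The $\Gamma$-stable data of \cite{LN} are $H$-stable.

\begin{maintheorem}[Theorem~\ref{thm:chars} and Corollary~\ref{cor:all}]\label{A}
Let $\Sigma$ be adapted to $H$. Then $\theta_\Sigma$ and $\theta_{\Sigma^H}$ agree wherever both are defined, and every smooth representation of $G$ containing $\theta_\Sigma$ contains $\theta_{\Sigma^H}$. If $\Sigma$ is $H$-stable, then
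\[(K_+(\Sigma)\cap H,\ \theta_\Sigma)=(K_+(\Sigma^H),\ \theta_{\Sigma^H}).\]
Conversely, every semisimple character for $H$ arises in this way from an $H$-stable $\Sigma$.
\end{maintheorem}

To pass to types, we attach to an adapted datum a finite group $Q$, which embeds in the depth-zero quotients of both $J(\Sigma)$ and $J(\Sigma^H)$, and an explicit Heisenberg--Weil representation $\omega$ of $Q$. Each irreducible representation $\xi$ of the depth-zero quotient of $J(\Sigma^H)$ determines an inertial equivalence class $\fs_\xi$ for $H$.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{B}
Let $\Sigma$ be adapted to $H$, and let $\pi$ be a smooth representation of $G$ containing $\sigma\otimes\kappa_\Sigma$. Whenever $\Hom_Q(\xi,\sigma\otimes\omega)\neq0$, the restriction $\pi|_H$ has an irreducible subquotient of inertial support $\fs_\xi$. If $\Sigma$ is $H$-stable, then $J(\Sigma)\cap H=J(\Sigma^H)$, and the restriction of $\kappa_\Sigma$ to this group is $\omega\otimes\kappa_{\Sigma^H}$.
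\end{maintheorem}

These theorems apply to subgroups such as $\mathbf{G}_2\subset\mathbf{SO}_7$ or a principal $\mathbf{SL}_2$. They also give more for fixed-point subgroups, since an adapted datum need have no symmetry. For instance, take $H$ diagonal in $H\times H$. If $\pi_1$ and $\pi_2$ contain the semisimple characters attached to characters $\chi_1$ and $\chi_2$ of the same torus, at the same point, then $\pi_1\otimes\pi_2$ contains the one attached to $\chi_1\chi_2$.

Theorem~\ref{B} also corrects \cite[Prop.~5.2, Thm.~5.4]{LN}, in which $\omega$ does not appear. (We refer throughout to the arXiv version of April 2021.) Example~\ref{ex} shows that both statements can fail when $\Gamma$ has order two. A related computation, of the Tate cohomology of modular Heisenberg--Weil representations under an automorphism of prime order, is due to Cotner and Feng \cite{CF}.

We do not claim that Theorem~\ref{B} lists all the inertial classes in $\pi|_H$. A complete list would require an understanding of the conjugates of $\Sigma$ that are not adapted, and we leave this open.

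Sections~\ref{S:not} and~\ref{S:data} fix notation and recall Yu's construction in the form we need. In Section~\ref{S:adapted} we restrict and lift truncated data. Section~\ref{S:chars} contains the key comparison, Proposition~\ref{prop:key}, and its consequences for semisimple characters. Types and representations are treated in Section~\ref{S:reps}.

\section{Notation}\label{S:not}

Let $F$ be a non-archimedean local field with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p$ and residual characteristic $p$. We normalize valuations by $\val(F^\times)=\Z$, and fix a character $\psi$ of $F$ that is trivial on $\mathfrak p$ and not on $\mathfrak o$. Algebraic $F$-groups are written in boldface, and $G=\bG(F)$, $\fg=\mathrm{Lie}(\bG)(F)$. Representations are smooth and complex.

Throughout, $\bG$ is connected reductive and splits over a tamely ramified extension, and $p$ is odd and prime to the order of its absolute Weyl group. (Oddness is automatic unless $\bG$ is a torus.) We let $\bH$ be any closed connected reductive $F$-subgroup of $\bG$.

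Wild inertia acts on the character lattice of a maximal $F$-torus through the Weyl group, hence trivially. As $F$ has finitely many tame extensions of each degree, we may fix a finite tame Galois extension $E/F$ splitting every $F$-torus of $\bG$. Put $\Delta=\mathrm{Gal}(E/F)$ and $E^\times_t=\{z\mid\val(z-1)\geq t\}$ for $t>0$. The Weyl group of a maximal torus $\bS$ of $\bH$ embeds in $N_\bG(\bS)/\Cent_\bG(\bS)$, a subquotient of the Weyl group of $\bG$. So our hypotheses pass to $\bH$, as they do to every connected reductive subgroup.

Let $\bT$ be a maximal torus of such a subgroup and $\Psi$ any set of its roots. Averaging over the group generated by the reflections in $\Psi$ gives a projector on $X_*(\bT)\otimes\Z_p$ which kills $\Psi^\vee$ and is the identity modulo $\Z_p\Psi^\vee$. Hence
\begin{equation}\label{eq:split}
X_*(\bT)\otimes\Z_p=\{\lambda\mid\langle\Psi,\lambda\rangle=0\}\oplus\Z_p\Psi^\vee.
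\end{equation}
For a root $\alpha$ we write $h_\alpha=d\alpha^\vee(1)$, and $U_\alpha$ for the $E$-points of its root subgroup.

The extended building is $\buil(G)=\buil(\bG,E)^\Delta$. The stabilizer of a point $y$ is $G_y$, and its Moy--Prasad subgroups satisfy $G_{y,t}=\bG(E)_{y,t}^\Delta$ for $t>0$. For a maximal $F$-torus $\bT$, let $\apart(T)$ be the set of $\Delta$-fixed points of its apartment over $E$. Any two points of $\buil(G)$ lie in a common $\apart(T)$. If $\bM$ is a twisted Levi subgroup, we regard $\buil(M)$ as a subset of $\buil(G)$; then $M_{y,t}=M\cap G_{y,t}$ for $y\in\buil(M)$ and $t>0$.

By \eqref{eq:split}, the isogeny from $\mathbf Z=Z(\bM)^\circ$ to $\bD=\bM/\bM_\der$ is an isomorphism on $X_*\otimes\Z_p$, so $Z_t\cong D_t$ for $t>0$. Every character of $M$ is trivial on $(M_\der)_{y,0+}$ \cite[\S3.5]{Kal}, so its restriction to $M_{y,0+}$ factors through $D_{0+}$.

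By \cite[Thm.~2.2.1]{Lan} there is an $\bH(E)$- and $\Delta$-equivariant map
\[\iota\colon\buil(\bH,E)\to\buil(\bG,E)\]
which is \emph{toral}: it maps the apartment of each $E$-split maximal torus $\bS$ of $\bH$ affinely into that of some $E$-split maximal torus $\bT\supset\bS$ of $\bG$, with linear part induced by $X_*(\bS)\subset X_*(\bT)$. In particular $\iota$ is injective and preserves midpoints. We fix any such $\iota$. In the setting of \cite{LN} one takes the map with image $\buil(\bG,E)^\Gamma$ given by \cite{PY}.

\section{Data and Heisenberg--Weil lifts}\label{S:data}

We use the conventions of \cite[\S2]{LN}, except that we write $K_+$ for the group called $H_+$ there, and allow the empty datum $d=-1$.

\begin{definition}
A \emph{truncated datum} $\Sigma$ for $G$ consists of:
\begin{enumerate}[(i)]
\item twisted Levi subgroups $\bG^0\subsetneq\dots\subsetneq\bG^d\subseteq\bG^{d+1}=\bG$;
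\item a point $y\in\buil(G^0)$;
\item numbers $0<r_0<\dots<r_d$, with $s_i=r_i/2$;
\item $\bG^i$-invariant elements $X^i\in(\fg^i)^*$ of depth $-r_i$ such that $\val X^i(h_\alpha)=-r_i$ for $\alpha\in\Phi^{i+1}\setminus\Phi^i$, where $\Phi^i$ is the root system of $\bG^i$ relative to a maximal torus of $\bG^0$;
\item characters $\phi^i$ of $G^i$ of depth $r_i$, given by $\psi\circ X^i$ on $G^i_{y,s_i+}$.
\end{enumerate}
Put $\phi=\prod_i\phi^i|_{G^0}$. A \emph{frame} for $\Sigma$ is a maximal $F$-torus $\bT\subset\bG^0$ with $y\in\apart(T)$, and we set $\chi_\Sigma=\phi|_{T_{0+}}$.
\end{definition}

We extend $X^i$ to $\fg$ by zero on the nontrivial weight spaces of $Z(\bG^i)^\circ$. It then vanishes on every root space of $\bT$. For $t\geq0$ let $\bG^{(t)}=\bG^i$, where $r_{i-1}\leq t<r_i$, with $r_{-1}=0$ and $r_{d+1}=\infty$. For a character $\chi$ of $T_{0+}$ and $\lambda\in X_*(\bT)$, let $\rho_\chi(\lambda)$ be the least $t\geq0$ such that $\chi\circ N_{E/F}\circ\lambda$ is trivial on $E^\times_{t+}$.

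\begin{lemma}\label{lem:howe}
Let $\bT$ be a maximal $F$-torus of $\bG$.
\begin{enumerate}[(a)]
\item Suppose $\bT$ is a frame for $\Sigma$ and $\chi=\chi_\Sigma$. If $\lambda$ takes values in $\bG^0_\der$, then $\rho_\chi(\lambda)=0$. If $\lambda$ takes values in $\bG^{i+1}_\der$ and $\val X^i(d\lambda(1))=-r_i$, then $\rho_\chi(\lambda)=r_i$. In particular the roots of $\bG^{(t)}$ are the $\alpha$ with $\rho_\chi(\alpha^\vee)\leq t$.
\item For every $y\in\apart(T)$ and every character $\chi$ of $T_{0+}$, there is a truncated datum $\Sigma$ with point $y$, frame $\bT$ and $\chi_\Sigma=\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character $\phi^k$ is trivial on $T_{0+}\cap G^k_\der$. This settles the first case of (a), and removes the factors with $k>i$ in the second. Those with $k<i$ are trivial on $T_{r_i}$. Finally $\phi^i(N_{E/F}\lambda(1+z))=\psi(\Tr_{E/F}(zX^i(d\lambda(1))))$ when $\val z\geq r_i$, which is nontrivial in $z$ because $E/F$ is tame. Part (b) is the existence of a Howe factorization \cite[Prop.~3.6.7]{Kal} for an extension of $\chi$ to $T$.
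\end{proof}

The groups attached to $\Sigma$ are
\[K_+=G^0_{y,0+}G^1_{y,s_0+}\cdots G^{d+1}_{y,s_d+},\qquad J_+=G^0_{y,0+}G^1_{y,s_0}\cdots G^{d+1}_{y,s_d},\qquad J=G^0_yJ_+.\]
Thus $J\cap G_{y,0+}=J_+$ and $J/J_+\cong G^0_y/G^0_{y,0+}$. The \emph{semisimple character} $\theta=\theta_\Sigma$ of $K_+$ is $\prod_i\hat\phi^i$, where $\hat\phi^i$ is given by $\phi^i$ on $G^i_{y,0+}$ and by $\psi\circ X^i$ on $G_{y,s_i+}$.

The same formulas over $E$ define groups $K_+(E)\subset J_+(E)$ with $\Delta$-fixed points $K_+\subset J_+$. For a frame $\bT$, each of them is the product, in any order, of $\bT(E)_{0+}$ and its intersections with the $U_\alpha$. The group $W=J_+/K_+$ is the set of $\Delta$-fixed points of the $\mathbb F_p$-vector space $W_E=J_+(E)/K_+(E)$. For these facts see \cite[\S2]{Yu}.

Let $V$ be a finite $\mathbb F_p$-vector space with a nondegenerate alternating bicharacter $\langle\,,\rangle$. Let $V^\sharp=V\times\mathbb C^\times$, with law
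\[(v,z)(v',z')=(v+v',\,zz'\langle v,v'\rangle^{1/2}),\]
the square root being a $p$th root of unity. Write $\Omega_V$ for the Heisenberg--Weil representation of $\Sp(V)\ltimes V^\sharp$, on which $\mathbb C^\times$ acts by the identity character. We use the following facts from \cite[Thm.~2.4, Cor.~2.5]{Ger}. Orthogonal sums of spaces give tensor products, and inverting the form and the centre gives the contragredient. If $L\subset V$ is isotropic with stabilizer $P_L$, then the normalizer of $L\times\{1\}$ is $P_L\ltimes(L^\perp\times\mathbb C^\times)$, and as representations of this group
\begin{equation}\label{eq:ger}
(\Omega_V)^{L\times\{1\}}\cong\epsilon_L\otimes\Omega_{L^\perp/L}.
\end{equation}
Here $\epsilon_L(g)$ is the Legendre symbol of $\det(g|_L)$; on this sign see also \cite{Fin2}.

Fix a frame for $\Sigma$, and write $\bar j$ for the image of $j$ in $W_E$. Yu's construction gives a nondegenerate alternating bicharacter on $W_E$, which is nondegenerate on $W$, and a function $\mu$ from $J_+(E)$ to the $p$-power roots of unity, with the following properties.
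\begin{enumerate}[(Y1)]
\item The map $j\mapsto(\bar j,\mu(j))$ is a homomorphism $J_+(E)\to W_E^\sharp$, and $\mu|_{K_+}=\theta$.
\item We have $\mu=1$ on each $J_+(E)\cap U_\alpha$. The space $W_E$ is the direct sum of the images $W_\alpha$ of these groups, and $W_\alpha\perp W_\beta$ unless $\alpha+\beta=0$.
\item For $g\in G^0_y$ let $\bar g\in\Sp(W)$ be conjugation by $g$. Then $\nu(gj)=\bar g\cdot(\bar j,\phi(g)\mu(j))$, for $j\in J_+$, defines a homomorphism $\nu\colon J\to\Sp(W)\ltimes W^\sharp$. The Heisenberg--Weil lift of $\theta$ is $\kappa=\kappa_\Sigma=\Omega_W\circ\nu$.
\item Every element of $G$ that intertwines $\theta$ lies in $J_+G^0J_+$.
\end{enumerate}

Property (Y4) is \cite[Prop.~4.1, Thm.~9.4]{Yu}, whose proofs do not use anisotropy of $Z(\bG^0)/Z(\bG)$. The others are read off from \cite[\S\S4, 10, 11]{Yu}, or \cite[\S3]{HM}, as follows. Extend $\psi$ to a character $\psi_E$ of $E$ trivial on $\mathfrak p_E$. Working on the torus $\bG^i/\bG^i_\der$, extend $\phi^i|_{G^i_{y,0+}}$ to a character $\phi^i_E$ of $\bG^i(E)_{y,0+}$ that is trivial on root subgroups and equals $\psi_E\circ X^i$ on $\bG^i(E)_{y,r_i}$. In Yu's notation, put
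\begin{gather*}
\mathcal J=(\bG^i,\bG^{i+1})(E)_{y,(r_i,s_i)},\qquad\mathcal J_+=(\bG^i,\bG^{i+1})(E)_{y,(r_i,s_i+)},\\
\mathcal N=(\bG^{i+1},\bG)(E)_{y,(r_i+,s_i+)}.
\end{gather*}
The special isomorphism of \cite[Prop.~11.4]{Yu} is a $\bG^i(E)_y$-equivariant homomorphism $\mathcal J\to(\mathcal J/\mathcal J_+)^\sharp$. By definition its second coordinate is $\psi_E\circ X^i$ on $\mathcal J_+$ and $1$ on root subgroups, and the special isomorphism over $F$ is its restriction. Extend it to $\bG^i(E)_{y,0+}\mathcal J\mathcal N\supset J_+(E)$ by $\phi^i_E$ on the first factor and trivially on the last. Then $W_E$ is the sum over $i$ of the spaces $\mathcal J/\mathcal J_+$, the function $\mu$ is the product of the second coordinates, and (Y3) is the definition of $\kappa$ as a tensor product.

By the Stone--von Neumann theorem, the $\theta$-isotypic part of a representation $\pi$ of $J$ is $\Hom_{J_+}(\kappa,\pi)\otimes\kappa$. So $\pi$ contains $\theta$ if and only if it contains $\sigma\otimes\kappa$ for some irreducible representation $\sigma$ of $J/J_+$. We do not require $\sigma$ to be cuspidal.

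\section{Adapted and $H$-stable truncated data}\label{S:adapted}

We first record what we need about $\iota$.

\begin{lemma}\label{lem:building}
Let $x\in\buil(H)$ and $y=\iota(x)$.
\begin{enumerate}[(a)]
\item $H_{x,t}\subset G_{y,t}$ for all $t>0$.
\item $H\cap G_y=H_x$ and $H\cap G_{y,0+}=H_{x,0+}$.
\item For an $F$-torus $\bA\subset\bH$, we have $x\in\buil(\Cent_H(\bA))$ if and only if $y\in\buil(\Cent_G(\bA))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We work over $E$. Take $\bS\subset\bT$ as in the definition of a toral map, with $x$ in the apartment of $\bS$. Clearly $\bS(E)_t\subset\bT(E)_t$. Let $a$ be a root of $\bH$ and $u\in U_{a,x,t}$. Write $u=\prod u_\alpha$, over the roots $\alpha$ of $\bG$ with $\langle\alpha,a^\vee\rangle>0$. The maps $u\mapsto u_\alpha$ are polynomial and $\bS$-equivariant, so $u_\alpha=1$ unless $\alpha|_\bS=ka$ for an integer $k\geq1$. Now $u$ fixes $x-\frac t2a^\vee$, hence $y-\frac t2a^\vee$, and therefore so does each $u_\alpha$. Thus $u_\alpha\in U_{\alpha,y,kt}\subset\bG(E)_{y,t}$.

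(b) The first equality holds since $\iota$ is injective and equivariant. So $H\cap G_{y,0+}$ is a normal pro-$p$ subgroup of $H_x$, and it contains $H_{x,0+}$ by (a). The Kottwitz homomorphism embeds $H_x/H_{x,0}$ in the torsion of the inertial coinvariants of $\pi_1(\bH)$. This torsion group has order prime to $p$, by \eqref{eq:split} and tameness. The finite reductive group $H_{x,0}/H_{x,0+}$ has no nontrivial normal $p$-subgroup, and the second equality follows.

(c) Choose $\lambda\in X_*(\bA)$ with the same centralizer in $\bG$ as $\bA$, and let $z$ be its value at a uniformizer of $E$. For either group, the building over $E$ of the centralizer of $\lambda$ is the union of the axes of $z$. That is, it consists of the points $v$ that are the midpoint of $z^{-1}v$ and $zv$. This condition holds for $x$ if and only if it holds for $\iota(x)$.
\end{proof}

\begin{definition}\label{def:adapted}
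A truncated datum $\Sigma$ for $G$ is \emph{adapted to $H$} if $\bG^0$ contains a maximal $F$-torus $\bS$ of $\bH$ such that $y=\iota(x)$ for some $x\in\apart(S)$. Fixing such an $\bS$, we let $\Sigma^H$ be any truncated datum for $H$ with point $x$, frame $\bS$ and $\chi_{\Sigma^H}=\phi|_{S_{0+}}$. We say that $\Sigma$ is \emph{$H$-stable} if the twisted Levi subgroups of $\Sigma^H$ satisfy $\bH^{(t)}\subset\bG^{(t)}$ for all $t\geq0$.
\end{definition}

Lemma~\ref{lem:howe} shows that $\Sigma^H$ exists, and computes the $\bH^{(t)}$ from $\phi|_{S_{0+}}$. Applying Lemma~\ref{lem:building}(c) to $\bH\subset\bG$ and then to $\bG^0\subset\bG$ gives $y\in\buil(\Cent_{G^0}(\bS))$. So an adapted datum has a frame containing $\bS$.

We next compare these notions with that of \cite{LN}, where $\Sigma$ is called $\Gamma$-stable if $\Gamma$ fixes $y$ and each $X^i$.

\begin{proposition}\label{prop:gamma}
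Suppose that $\bH=(\bG^\Gamma)^\circ$ for a subgroup $\Gamma\subset\mathrm{Aut}_F(\bG)$. Let $\Sigma$ be $\Gamma$-stable, with $y=\iota(x)$ for some $x\in\buil(H)$.
\begin{enumerate}[(a)]
\item If $F$ has characteristic zero, then $\Sigma$ is adapted to $H$, whatever $\Gamma$ may be.
\item If $\Gamma$ is finite of order prime to $p$, then $\Sigma$ is $H$-stable and $\bH^{(t)}=\bH\cap\bG^{(t)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\bG^i$ is the connected centralizer of $X^i$ in $\bG^{i+1}$, each $\bG^i$ is $\Gamma$-stable. Let $\bA^i\subset\bH$ be the largest subtorus of $Z(\bG^i)$ fixed pointwise by $\Gamma$. We claim that $\bG^i=\Cent_\bG(\bA^i)$ in both cases. As $\bA^{i+1}\subset\bA^i$, it suffices to show that each $\alpha\in\Phi^{i+1}\setminus\Phi^i$ is nontrivial on $\bA^i$.

Consider the form $B(\lambda,\lambda')=\sum_\beta\langle\beta,\lambda\rangle\langle\beta,\lambda'\rangle$, summed over the roots of $\bG$. It is Weyl-invariant. On the cocharacters of $Z(\bG^i)\cap\bG_\der$ it is positive definite and $\Gamma$-invariant, so $\Gamma$ acts on them through a finite quotient $\bar\Gamma$. Sum $\alpha^\vee$ over the Weyl group of $\bG^i$ and then over $\bar\Gamma$. This gives some $\lambda\in X_*(\bA^i)$, a sum of $n$ terms with $n\neq0$ in $F$. Then $X^i(d\lambda(1))=nX^i(h_\alpha)\neq0$, so $\lambda\neq0$ and
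\[0<B(\lambda,\lambda)=nB(\alpha^\vee,\lambda)=\tfrac n2B(\alpha^\vee,\alpha^\vee)\langle\alpha,\lambda\rangle.\]
This proves the claim. By Lemma~\ref{lem:building}(c), $x\in\apart(S)$ for a maximal $F$-torus $\bS$ of $\Cent_\bH(\bA^0)=\bH\cap\bG^0$. So $\Sigma$ is adapted.

Now assume the hypothesis of (b), take a frame $\bT\supset\bS$, and let $a$ be a root of $\bH$. If $a$ is trivial on $\bA^0$, then $a^\vee$ takes values in $\bG^0_\der$. Otherwise $a$ is trivial on $\bA^{i+1}$ but not on $\bA^i$ for some $i$, and $a^\vee$ takes values in $\bG^{i+1}_\der$. By Lemma~\ref{lem:howe}(a) it remains to prove that $\val X^i(h_a)=-r_i$.

Let $Y$ be a nonzero root vector for $a$, of depth $t$ in $\fg(E)$ at $y$. Write $Y=\sum Y_\alpha$, over the roots with $\alpha|_\bS=a$. These lie in $\Phi^{i+1}\setminus\Phi^i$. Choose $\alpha$ with $Y_\alpha$ of depth $t$, and a root vector $Y'$ for $-\alpha$ with $[Y_\alpha,Y']=h_\alpha$. Then $Y'$ has depth $-t$, and $X^i([Y,Y'])=X^i(h_\alpha)$. The average $Y''$ of $Y'$ over $\Gamma$ lies in the root space of $\bH$ for $-a$ and has depth at least $-t$. Hence $[Y,Y'']=ch_a$ has depth at least $0$, and applying $d\alpha$ gives $\val c\geq0$. Since $\Gamma$ fixes $X^i$ and $Y$, we have $cX^i(h_a)=X^i(h_\alpha)$. Thus $\val X^i(h_a)\leq-r_i$, and equality holds because $X^i$ has depth $-r_i$.
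\end{proof}

In case (b), the datum $\Sigma^\Gamma$ of \cite{LN}, which is formed by restricting the $\phi^i$, is one choice of $\Sigma^H$. We turn to lifting, for general $\bH$.

\begin{proposition}\label{prop:lift}
Every truncated datum for $H$ is of the form $\Sigma^H$ for an $H$-stable truncated datum $\Sigma$ for $G$.
\end{proposition}

\begin{proof}
Let the given datum have groups $\bH^i$, point $x$, depths $r_i$, characters $\phi^i$ and frame $\bS$. Put $y=\iota(x)$. By Lemma~\ref{lem:building}(c) there is a maximal $F$-torus $\bT\supset\bS$ of $\bG$ with $y\in\apart(T)$. Set
\[\bA^i=Z(\bH^i)^\circ,\qquad\bM^i=\Cent_\bG(\bA^i),\qquad\bD^i=\bM^i/\bM^i_\der.\]
The $\bM^i$ increase with $i$, and $\bM^i$ contains $\bH^i$ and $\bT$.

Since $\bA^i$ is a subtorus of $Z(\bM^i)^\circ$, the module $X_*(\bA^i)\otimes\Z_p$ embeds as a direct summand of $X_*(\bD^i)\otimes\Z_p$. Hence $A^i_{0+}/A^i_{r_i+}$ embeds in $D^i_{0+}/D^i_{r_i+}$. Extend $\phi^i|_{A^i_{0+}}$ to the latter group, and pull back to obtain a character $\chi^i$ of $T_{0+}$ that is trivial on $T_{r_i+}$. On $S_{0+}$, both $\chi^i$ and $\phi^i$ factor through $(\bH^i/\bH^i_\der)(F)_{0+}$, onto which $A^i_{0+}$ surjects. So they agree on $S_{0+}$.

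Let $\Sigma$ be given by Lemma~\ref{lem:howe}(b) for $\bT$, $y$ and $\chi=\prod_i\chi^i$. It is adapted, and the given datum is a choice of $\Sigma^H$. Suppose $r_{i-1}\leq t<r_i$, and let $\alpha$ be a root of $\bM^i$. The character $\chi^k\circ N_{E/F}\circ\alpha^\vee$ is trivial if $k\geq i$, and is trivial on $E^\times_{t+}$ if $k<i$. So $\rho_\chi(\alpha^\vee)\leq t$, and $\bH^{(t)}=\bH^i\subset\bM^i\subset\bG^{(t)}$.
\end{proof}

In the setting of Proposition~\ref{prop:gamma}(b), Bourgeois and Nevins \cite{BN} lift one generic character at a time, and obtain in addition that the lift can be taken $\Gamma$-stable.

\section{Semisimple characters associated to adapted truncated data}\label{S:chars}

Call truncated data $\Sigma$ for $G$ and $\Sigma'$ for $H$ \emph{matched} if they have frames $\bT\supset\bS$ with $\chi_{\Sigma'}=\chi_\Sigma|_{S_{0+}}$. No relation between their points is assumed. An adapted $\Sigma$ is matched with $\Sigma^H$. From now on, the objects attached to $\Sigma'$ in Section~\ref{S:data} carry a prime, and its twisted Levi subgroups are written $\bH^i$.

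We wish to compare $\mu$ with $\mu'$. Both are easily described over $E$, but they involve choices and need not agree on $\bS(E)_{0+}$. The following lemma allows us to descend to $S_{0+}$, where they do agree.

\begin{lemma}\label{lem:descent}
Let $m$ be a $\Delta$-invariant function from the roots of $\bH$ to $\mathbb R_{>0}$, and put $R=\prod_aa^\vee(E^\times_{m(a)})$. Then $S_{0+}$ surjects onto $(\bS(E)_{0+}/R)^\Delta$.
\end{lemma}

\begin{proof}
Let $\Lambda_t$ be the $\Z_p$-span of the $a^\vee$ with $m(a)\leq t$. By \eqref{eq:split} these form a flag of direct summands of $X_*(\bS)\otimes\Z_p$. Using a basis adapted to the flag, one sees that the graded pieces of $R$ for the filtration by the $R\cap\bS(E)_t$ are $\Lambda_t\otimes(E^\times_t/E^\times_{t+})$. These are vector spaces over the residue field of $E$ with a semilinear action of $\Delta$. Their first cohomology vanishes, by tameness and Hilbert's Theorem~90. As $R$ is complete, $H^1(\Delta,R)=0$.
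\end{proof}

\begin{proposition}\label{prop:key}
If $\Sigma$ and $\Sigma'$ are matched, then $\mu=\mu'$ on $J_+\cap J'_+$.
\end{proposition}

\begin{proof}
Put $I=J_+(E)\cap J'_+(E)$ and $K=K_+(E)\cap K'_+(E)$. Both meet $\bS(E)$ in $\bS(E)_{0+}$, and $I/K$ embeds in $W_E\oplus W'_E$.

\emph{Step 1: reduction to the torus.} Let $l\in I$ and $\lambda\in X_*(\bS)$. The Iwahori factorizations of $l$ in $J_+(E)$ and in $J'_+(E)$ relative to $\lambda$ coincide, by uniqueness of factorization in the big cell of $\bG$. We write this factorization as
\[l=l^-_\lambda\,l^0_\lambda\,l^+_\lambda,\]
where $l^0_\lambda$ centralizes $\lambda$. All three factors lie in $I$. By (Y2), $\lambda$ grades $W_E\oplus W'_E$, and the images of the factors are the negative, zero and positive components of the image of $l$. By (Y1) and (Y2), both $\mu$ and $\mu'$ take the value $1$ at $l^\pm_\lambda$.

Suppose $\lambda$ is regular for $\bH$. Then $l^0_\lambda\in\bS(E)_{0+}$, and
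\[\mu(l)=\mu(l^0_\lambda)\,\langle\bar l^-_\lambda,\bar l^+_\lambda\rangle^{1/2}.\]
Replacing $\lambda$ by $-\lambda$ inverts the last factor. So, with $\tau_\lambda=l^0_\lambda\,l^0_{-\lambda}$, we get
\begin{equation}\label{eq:square}
\mu(l)^2=\mu(\tau_\lambda),\qquad\text{and likewise}\qquad\mu'(l)^2=\mu'(\tau_\lambda).
\end{equation}

\emph{Step 2: a subgroup killed by both $\mu$ and $\mu'$.} For each root $a$ of $\bH$, choose a homomorphism $\mathbf{SL}_2\to\bH$ over $E$ inducing $a^\vee$ and parametrizations $u_{\pm a}$ of the root subgroups. When $z=1+cc'\neq0$,
\begin{equation}\label{eq:sl2}
u_a(c)\,u_{-a}(c')=u_{-a}(c'/z)\,a^\vee(z)\,u_a(c/z).
\end{equation}
Let $\mathfrak i_{\pm a}$ and $\mathfrak k_{\pm a}$ be the preimages of $I$ and $K$ under $u_{\pm a}$. They are compact open subgroups of $E$, stable under multiplication by squares of units because $a^\vee(\mathfrak o_E^\times)$ normalizes $I$ and $K$. As $p$ is odd, they are fractional ideals. Put
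\[\mathfrak r_a=\mathfrak k_a\mathfrak i_{-a}+\mathfrak i_a\mathfrak k_{-a}\subset\mathfrak p_E,\qquad R=\prod_aa^\vee(1+\mathfrak r_a).\]
The ideal $\mathfrak r_a$ is independent of the chosen homomorphism, so it depends only on the $\Delta$-orbit of $a$. Each of its elements is a product $cc'$ with $u_a(c),u_{-a}(c')\in I$ and one of these in $K$. Applying $\mu$ or $\mu'$ to \eqref{eq:sl2} for such $c$ and $c'$, and using (Y1), we find that both are trivial on $R$.

\emph{Step 3: the coset $\tau_\lambda R$ is independent of the regular cocharacter $\lambda$.} The element $\tau_\lambda$ depends only on the Weyl chamber of $\lambda$ for $\bH$. So suppose that $\lambda$ and $\lambda'$ lie in adjacent chambers, separated by the wall of $a$, with $\langle a,\lambda\rangle>0$. Choose $\lambda_0$ in the interior of the common face, and put $m=l^0_{\lambda_0}$ and $\tilde m=l^0_{-\lambda_0}$. The roots of $\Cent_\bH(\lambda_0)$ are $\pm a$, so we may write
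\[m=s\,u_a(c)u_{-a}(c'),\qquad\tilde m=\tilde s\,u_a(\tilde c)u_{-a}(\tilde c'),\]
with all factors in $I$ and $s,\tilde s\in\bS(E)_{0+}$. The factorizations of $l$ relative to $\lambda$ and $\lambda'$ refine that relative to $\lambda_0$, and similarly for their negatives. By \eqref{eq:sl2},
\[l^0_{\lambda'}=s,\qquad l^0_\lambda=s\,a^\vee(1+cc'),\qquad l^0_{-\lambda}=\tilde s,\qquad l^0_{-\lambda'}=\tilde s\,a^\vee(1+\tilde c\tilde c').\]
Now $m$ and $\tilde m$ have the same image in $W_E\oplus W'_E$, namely the component of the image of $l$ of weight zero for $\lambda_0$. Comparing positive and negative components for $\lambda$ gives $c-\tilde c\in\mathfrak k_a$ and $c'-\tilde c'\in\mathfrak k_{-a}$. Hence $cc'-\tilde c\tilde c'\in\mathfrak r_a$, and
\[\tau_\lambda\tau_{\lambda'}^{-1}=a^\vee\Big(\frac{1+cc'}{1+\tilde c\tilde c'}\Big)\in R.\]

\emph{Step 4: descent.} Let $l\in J_+\cap J'_+$. For $\delta\in\Delta$ we have $\delta(\tau_\lambda)=\tau_{\delta\lambda}$, so $\tau_\lambda R$ is $\Delta$-fixed by Step~3. By Lemma~\ref{lem:descent} it contains some $s_0\in S_{0+}$. Then \eqref{eq:square} and Step~2 give
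\[\mu(l)^2=\chi_\Sigma(s_0)=\chi_{\Sigma'}(s_0)=\mu'(l)^2.\]
Since $\mu(l)$ and $\mu'(l)$ have odd order, they are equal.
\end{proof}

Taking $\bH=\bG$, we see that $(K_+,\theta)$ depends only on $y$, $\bT$ and $\chi_\Sigma$. In particular, once $\bS$ is fixed, $\theta_{\Sigma^H}$ does not depend on the choice of $\Sigma^H$.

\begin{theorem}\label{thm:chars}
Let $\Sigma$ be adapted to $H$, and put $\Sigma'=\Sigma^H$.
\begin{enumerate}[(a)]
\item The characters $\theta$ and $\theta'$ agree on $K_+\cap K'_+$.
\item If $\Sigma$ is $H$-stable, then $K_+\cap H=K'_+$, $J_+\cap H=J'_+$ and $J\cap H=J'$. Thus $\theta|_{K_+\cap H}$ is the semisimple character $\theta'$.
\end{enumerate}
Every semisimple character for $H$ is obtained as in (b).
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:key} and (Y1).

The group $K_+$ is generated by the $G^{(t)}_{y,(t/2)+}$ for $t\geq0$, and $J_+$ by $K_+$ and the $G^{(t)}_{y,t/2}$ for $t>0$. The same holds for $\Sigma'$. So stability and Lemma~\ref{lem:building} give $K'_+\subset K_+$, $J'_+\subset J_+$ and $J'\subset J$. By (a), $\theta'=\theta|_{K'_+}$.

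An element of $J\cap H$ normalizes $\theta$, and therefore intertwines $\theta'$. By (Y4) and Lemma~\ref{lem:building}(b), it lies in $J'_+H^0J'_+\cap H_x=J'$. It follows that $J_+\cap H\subset J'\cap H_{x,0+}=J'_+$. Finally, if $k\in K_+\cap H$, then $k\in J'_+$ and $\theta'([k,j])=\theta([k,j])=1$ for all $j\in J'_+$. The form on $W'$ is nondegenerate, so $k\in K'_+$.

The last assertion now follows from Proposition~\ref{prop:lift}.
\end{proof}

\begin{remark}
With Proposition~\ref{prop:gamma}(b), this recovers \cite[Thm.~4.4]{LN}. That statement does not extend verbatim to groups $\Gamma$ of order divisible by $p$. Let $\Gamma=\Z/p\Z$ permute the factors of $\bG=\mathbf{SL}_2^p$ cyclically, so that $\bH=\mathbf{SL}_2$. Let $x$ be the midpoint of an edge in the standard apartment, and take the same character of depth one of the diagonal torus in each factor. The resulting datum is $\Gamma$-stable and adapted. However, $\theta$ restricts to the trivial character of $K_+\cap H=H_{x,1}$, which is not a semisimple character. Here $\theta'$ is the trivial character of the larger group $H_{x,0+}$.
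\end{remark}

\section{Restricting representations to $H$}\label{S:reps}

Let $\Sigma$ and $\Sigma'$ be matched. Let $V=W\oplus W'$, with the form on $W'$ inverted, and let $L\subset V$ be the image of $J_+\cap J'_+$. For $h\in J\cap J'$ with $\nu(h)=g\cdot(w,z)$ and $\nu'(h)=g'\cdot(w',z')$, put
\[\tilde\nu(h)=(g,g')\cdot((w,w'),z/z')\in\Sp(V)\ltimes V^\sharp.\]
Then $\tilde\nu$ is a homomorphism, and $\kappa\otimes\kappa'^\vee\cong\Omega_V\circ\tilde\nu$ on $J\cap J'$. Define
\[Q=(J\cap J')/(J_+\cap J'_+),\qquad\omega=\Hom_{J_+\cap J'_+}(\kappa',\kappa).\]

\begin{proposition}\label{prop:omega}
The subspace $L$ is isotropic, and
\[\omega\cong(\epsilon_L\otimes\Omega_{L^\perp/L})\circ\tilde\nu\]
as representations of $Q$. In particular $\omega\neq0$. If $y$ and $x$ are the points of $\Sigma$ and $\Sigma'$, then $G^0_y\cap H^0_x$ acts on $\omega$ by $\phi\,\phi'^{-1}\epsilon_L$ times the Weil representation of $L^\perp/L$.
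\end{proposition}

\begin{proof}
Proposition~\ref{prop:key} says that $\tilde\nu(J_+\cap J'_+)=L\times\{1\}$. This is a subgroup of $V^\sharp$, so $L$ is isotropic. It is normalized by $\tilde\nu(J\cap J')$, and $\omega$ is its space of fixed vectors in $\Omega_V$. Now apply \eqref{eq:ger} and (Y3).
\end{proof}

We next define the classes $\fs_\xi$. The construction is that of \cite[\S7]{LN2}; see also \cite[\S3.6]{DF} for the effect of moving the point. We include a proof in order to keep track of the sign.

\begin{lemma}\label{lem:class}
Let $\Sigma'$ be a truncated datum for $H$, and $\xi$ an irreducible representation of $J'/J'_+$. There is a unique inertial class $\fs_\xi$ for $H$ such that $\xi\otimes\kappa'$ contains an $\fs_\xi$-type. Every smooth representation of $H$ containing $\xi\otimes\kappa'$ has an irreducible subquotient of inertial support $\fs_\xi$.
\end{lemma}

\begin{proof}
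Let $x$ be the point of $\Sigma'$. Among the facets $\mathcal F$ of $\buil(H^0)$ with $x$ in their closure, choose one of largest dimension such that $\xi$ has nonzero vectors fixed by $H^0_{u,0+}$, for $u\in\mathcal F$. By maximality, these vectors form a cuspidal representation of $H^0_{u,0}/H^0_{u,0+}$. Let $M^0$ be a Levi subgroup of $H^0$ attached to $\mathcal F$. Choose $u\in\mathcal F$ close to $x$ and generic in the sense of \cite[\S3]{KY}; this excludes only a locally finite family of hyperplanes in $\mathcal F$. Then $H^0_u\subset H^0_x$. Let $\zeta$ be an irreducible component of the fixed vectors under $M^0_uH^0_{u,0}$.

Let $\Sigma_u$ be $\Sigma'$ with $x$ replaced by $u$. These two data for $H$ have a common frame, so they are matched. Put $I=J'_+\cap J_+(\Sigma_u)$. Since $u$ is close to $x$, we have $K'_+\subset K_+(\Sigma_u)$, $J_+(\Sigma_u)=H^0_{u,0+}I$ and $J(\Sigma_u)=H^0_uI\subset J'$. The signs of the roots on the vector $u-x$ give a decomposition $W'=W^-\oplus W^0\oplus W^+$, in which $W^-$ and $W^+$ are dual. Inspecting root subgroups, we find $L\cong I/K'_+=W^0\oplus W^+$ and $J_+(\Sigma_u)/K_+(\Sigma_u)\cong W^0$. So $L$ is Lagrangian.

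By Proposition~\ref{prop:omega}, $\kappa'|_{J(\Sigma_u)}$ contains $\epsilon_L\otimes\kappa_{\Sigma_u}$, where $\epsilon_L$ is a quadratic character and so is trivial on pro-$p$ subgroups. Thus $\xi\otimes\kappa'$ contains the representation $(\zeta\otimes\epsilon_L)\otimes\kappa_{\Sigma_u}$ of $M^0_uH^0_{u,0}J_+(\Sigma_u)$. By \cite[Thm.~7.5]{KY}, with \cite{Fin2}, this is a type for a single inertial class $\fs_\xi$.

A smooth representation containing this type has a nonzero component in the Bernstein block of $\fs_\xi$ \cite{BK}, and any irreducible subquotient of that component has inertial support $\fs_\xi$. Uniqueness follows by considering an irreducible quotient of the compact induction of $\xi\otimes\kappa'$ to $H$.
\end{proof}

Now let $\Sigma$ be adapted and $\Sigma'=\Sigma^H$. By Lemma~\ref{lem:building}(b) we have $J\cap J'_+=J_+\cap J'_+=J_+\cap J'$. So $Q$ embeds in both $J/J_+$ and $J'/J'_+$.

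\begin{theorem}\label{thm:main}
Let $\Sigma$ be adapted to $H$, and put $\Sigma'=\Sigma^H$. Let $\sigma$ and $\xi$ be irreducible representations of $J/J_+$ and $J'/J'_+$ respectively, and let $\pi$ be a smooth representation of $G$ containing $\sigma\otimes\kappa$.
\begin{enumerate}[(a)]
\item We have $\dim\Hom_{J'}(\xi\otimes\kappa',\pi)\geq\dim\Hom_Q(\xi,\sigma\otimes\omega)$. If the right side is nonzero, then $\pi|_H$ has an irreducible subquotient of inertial support $\fs_\xi$.
\item If $\Sigma$ is $H$-stable, then $Q=H^0_x/H^0_{x,0+}$, the space $W'$ is a nondegenerate subspace of $W$, and
\[(\sigma\otimes\kappa)|_{J\cap H}\cong(\sigma|_Q\otimes\omega)\otimes\kappa'.\]
Here $H^0_x$ acts on $\omega$ by $\phi\,\phi'^{-1}$ times the Weil representation of the orthogonal complement of $W'$ in $W$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) An element of $G_y$ that intertwines $\sigma\otimes\kappa$ intertwines $\theta$, and so lies in $J$ by (Y4). By Mackey's criterion, $\Ind_J^{G_y}(\sigma\otimes\kappa)$ is irreducible, and it therefore embeds in $\pi$. Since $J'\subset G_y$, Mackey's formula shows that $\pi|_{J'}$ contains $\Ind_{J\cap J'}^{J'}(\sigma\otimes\kappa)$. By Frobenius reciprocity, the multiplicity of $\xi\otimes\kappa'$ in this representation is the dimension of
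\[\Hom_{J\cap J'}(\xi\otimes\kappa',\sigma\otimes\kappa)=\Hom_Q(\xi,\sigma\otimes\omega).\]
The second assertion follows from Lemma~\ref{lem:class}.

(b) By Theorem~\ref{thm:chars}, $J\cap H=J'$ and $Q=J'/J'_+$, and $W'$ embeds in $W$ compatibly with the forms. Moreover $\kappa|_{J'}$ is $\theta'$-isotypic, so it is $\omega\otimes\kappa'$. The subspace $L$ is the diagonal copy of $W'$ in $W\oplus W'$. Hence $L^\perp/L$ is the orthogonal complement of $W'$ in $W$, and $\epsilon_L$ is trivial on $H^0_x$, which acts symplectically on $W'$. Now apply Proposition~\ref{prop:omega}.
\end{proof}

\begin{corollary}\label{cor:all}
If $\Sigma$ is adapted to $H$, then every smooth representation of $G$ containing $\theta_\Sigma$ contains $\theta_{\Sigma^H}$. Every inertial class for $H$ is produced by Theorem~\ref{thm:main}, for a suitable $H$-stable $\Sigma$ and suitable $\sigma$ and $\xi$.
\end{corollary}

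\begin{proof}
A representation containing $\theta_\Sigma$ contains some $\sigma\otimes\kappa$. Since $\omega\neq0$ and $Q$ embeds in $J'/J'_+$, some $\xi$ satisfies $\Hom_Q(\xi,\sigma\otimes\omega)\neq0$. This proves the first assertion.

By \cite[Thm.~7.12]{Fin}, each irreducible representation of $H$ contains some $\theta_{\Sigma'}$, hence some $\xi\otimes\kappa'$, and so has inertial support $\fs_\xi$. Lift $\Sigma'$ by Proposition~\ref{prop:lift}. As $Q$ embeds in $J/J_+$, we may choose $\sigma$ whose restriction to $Q$ shares a component with $\xi\otimes\omega^\vee$.
\end{proof}

In the setting of Proposition~\ref{prop:gamma}(b), take $\Sigma'=\Sigma^\Gamma$, so that $\phi'=\phi|_{H^0}$. It is asserted in \cite[Prop.~5.2, Thm.~5.4]{LN} that $\kappa|_{J'}$ is a multiple of $\kappa'$, and that $\fs_\xi$ occurs in $\pi|_H$ for each component $\xi$ of $\sigma|_Q$. Theorem~\ref{thm:main} confirms the second assertion whenever $\omega$ has a nonzero $Q$-fixed vector. In general, both can fail.

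\begin{example}\label{ex}
Let $F=\mathbb Q_5$, and let $F_n$ be its unramified extension of degree $n$. Let $D$ be the division algebra generated by $F_4$ and an element $\Pi$ with $\Pi^4=5$ that acts on $F_4$ by the Frobenius automorphism. Take $G=D^\times/F^\times$, which is compact, and let $\Gamma$ be generated by conjugation by $\Pi^2$. Then $|\Gamma|=2$ and $H=C^\times/F^\times$, where $C=F_2[\Pi]$ is a quaternion algebra over $F'=F(\Pi^2)$. The building is a point, which we omit from the notation.

Put $X(v)=\Trd(\Pi^{-2}v)$. Choose a character $\eta$ of $F'^\times/F^\times$ with $\eta(1+z)=\psi(\Tr_{F'/F}(\Pi^{-2}z))$ for $z\in\mathfrak p_{F'}$, and let $\phi=\eta\circ\mathrm{Nrd}_{C/F'}$. Then $\bH\subsetneq\bG$, $r_0=\frac12$, $X$ and $\phi$ form a $\Gamma$-stable truncated datum, with $J=HG_{1/4}$, $K_+=H_{1/4}G_{1/2}$, $J'=H$ and $\kappa'=\phi$. Take $\sigma=1$ and $\pi=\Ind_J^G\kappa$, which is irreducible. For $\xi=1$, the class $\fs_\xi$ consists of $\phi$ alone. We claim that $\phi$ does not occur in $\pi|_H$.

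The cosets in $G/J$ are represented by the roots of unity $a\in F_4^\times$, modulo those of $F_2^\times$. On the translate $a\kappa$, the normal subgroup $G_{1/2}$ acts by $1+v\mapsto\psi(\Trd(u\Pi^{-2}v))$, where $u=a^{-24}$ satisfies $u^{25}=u^{-1}$. At $1+\Pi^2b\in H$, with $b\in\mathfrak o_{F_2}$, this character takes the value $\psi(\Tr_{F_2/F}((u+u^{-1})b))$. So it agrees with $\phi$ on $H_{1/2}$ only if $u+u^{-1}\equiv2$ modulo $5$. This forces $u=1$, that is, $a\in F_2$. Any copy of $\phi$ in $\pi$ therefore lies in $\kappa|_H=\phi\otimes\omega$, and it remains to show that $\omega$ has no nonzero $H$-fixed vector.

Here $\omega$ is the Weil representation of $W$. Via $b\mapsto1+b\Pi$ we identify $W$ with the plane $\{b\in\mathbb F_{625}\mid b^{25}=-b\}$. A root of unity $t\in F_2^\times$ acts on it by $t^{-4}$, and $\Pi$ acts by $b\mapsto b^5$. So the image of $H$ in $\Sp(W)=\mathrm{SL}_2(\mathbb F_5)$ consists of a cyclic group of order $6$ and six further elements, each with square $-1$. It has $1,1,2,6,2$ elements of orders $1,2,3,4,6$ respectively. The Weil representation is a sum of irreducible representations of degrees $2$ and $3$, and its character takes the values $5,1,-1,-1,1$ on elements of these orders. Since $5+1-2-6+2=0$, the claim follows.
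\end{example}

\end{document}
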